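\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\pvar}{p\text{-var}}
\newcommand{\hol}[1]{#1\text{-H\"ol}}

\begin{document}

\title{Gaussian Rough Paths from Dyadic Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Friz--Victoir existence and continuity theorem for Gaussian rough paths, for covariances of finite $\rho$-variation and every $\rho<2$. One inequality for finite sums bounds the iterated integrals of a single process. The distance between two lifts then follows from this bound by Lagrange interpolation. Two-dimensional Young integrals, two-dimensional controls and Lie algebra computations are not needed.
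\end{abstract}

\section{Introduction}

Let $X=(X^1,\dots,X^d)$ be a continuous, centered Gaussian process on $[0,1]$ with independent components and covariance $R_X$. Friz and Victoir \cite{FV} discovered that if $R_X$ has finite two-dimensional $\rho$-variation for some $\rho<2$, then the first three iterated integrals of the piecewise linear approximations of $X$ converge. The limit $\X$ is called the \emph{natural lift} of $X$, and is a geometric $p$-rough path for $2\rho<p<4$. Their main result says that $\X$ depends continuously on $X$.

\begin{theorem}[Friz--Victoir]\label{main}
Let $X,Y$ be $\R^d$-valued, continuous, centered and jointly Gaussian on $[0,1]$, with the pairs $(X^i,Y^i)$, $i=1,\dots,d$, independent. Suppose that $1\le\rho<2$, that $p>2\rho$ and that
\[
|R_{(X,Y)}|_{\rho\text{-var};[0,1]^2}\le K<\infty .
\]
Then the natural lifts $\X,\Y$ exist, and there are $\theta=\theta(p,\rho)>0$ and $C=C(p,\rho,K)$ such that
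\[
|d_{\pvar}(\X,\Y)|_{L^q}\le C\sqrt q\,|R_{X-Y}|_\infty^{\theta}\qquad\text{for all }q\in[1,\infty).
\]
\end{theorem}

The dimension $d$ is fixed throughout, and constants $C$ may depend on it. Our purpose is to give a simpler proof of this theorem. We also prove the statements that accompany it in \cite[Section 4.4]{FV}: local moment bounds, Gaussian tails, the H\"older versions, and agreement with the Young and Lyons lifts.

The proof has two steps. The first concerns one process. In a word of length two or three whose letters are not all equal, some letter $k$ occurs exactly once. Integrating out the other variables turns the corresponding iterated integral into $\int F\,dX^k$, where $F$ is independent of $X^k$ and is a product of at most two \emph{increments} of $X$. No L\'evy area appears in the integrand. The difference of two successive dyadic Riemann sums has the form $\sum_I A_IZ_I$, with $A$ independent of $Z$, and
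\[
\E\Big|\sum_I A_IZ_I\Big|^2\le\Big(\sum_{I,J}|\E(A_IA_J)|^2\Big)^{1/2}\Big(\sum_{I,J}|\E(Z_IZ_J)|^2\Big)^{1/2}.
\]
After a change of time, the second factor decays geometrically because $\rho<2$. The first grows at most quadratically in the number of bisections.

The second step compares two processes and involves no further estimate of iterated integrals. Write $Y=X+\varepsilon Z$, where $\varepsilon$ is a small power of $|R_{X-Y}|_\infty$. The first step applies to each of $X$, $X+Z$, $X+2Z$ and $X+3Z$. The lift of $X+\lambda Z$ is a cubic polynomial in $\lambda$, so these four bounds control its change between $\lambda=0$ and $\lambda=\varepsilon$.

The proof in \cite{FV}, and in \cite[Chapter 15]{FVbook}, uses the two-dimensional Young inequality. It bounds the variation of the covariance of the area in order to reach the third level, expands the logarithm of the lift in a Hall basis, and then estimates differences level by level. It also uses two-dimensional controls, whose relation to $\rho$-variation was later corrected in \cite{FVnote}. The shorter treatments in \cite[Chapter 10]{FH} and \cite{RX} work out the second level, which suffices for $\rho<3/2$, and also rest on the two-dimensional Young inequality. Friz and Riedel \cite{FR} cover all $\rho<2$ using the shuffle algebra and multidimensional Young integrals. They obtain essentially sharp rates, which we do not attempt. Gassiat and Klose \cite{GK} give a short argument through the Poincar\'e inequality and Young translation of rough paths. Their hypothesis is a different one, on the Cameron--Martin space, and the embedding theorem of \cite{FV} supplies it for H\"older dominated covariances when $\rho<3/2$.

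Several of our ingredients are borrowed. From \cite{FV} we keep the approximation scheme, the use of Wick's formula and hypercontractivity, and the interpolation between variation norms. Dyadic estimates for Gaussian iterated integrals go back to Coutin and Qian \cite{CQ}. The closest precedent for the second-level case of Lemma \ref{key} is the construction of L\'evy area by Gubinelli, Imkeller and Perkowski \cite[Section 6.1]{GIP}. The binary expansion in that lemma is the device of Rademacher and Menshov. Finally, it is a classical principle that a bounded polynomial of given degree has a bounded derivative; Lemma \ref{poly} applies this principle to lifts.

\subsection{Notations}

All Gaussian processes are centered and have continuous paths, so they are also continuous in $L^2$. For $I=[s,t]$ we write $X_I=X_{s,t}=X_t-X_s$. If $D$ is a dissection, $t\in D$ refers to its points and $I\in D$ to its intervals. Its mesh is $|D|$, and $X^D$ is the piecewise linear interpolation of $X$ along $D$. The dissection of $[0,1]$ into $2^n$ equal parts is $D_n$. Matrices and tensors carry the maximum norm of their entries; another choice would only change constants.

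For a continuous path $x$ of bounded variation, $S_3(x)$ is its lift to the free step-$3$ nilpotent group $G^3(\R^d)$. The coordinate of $S_3(x)_{s,t}$ indexed by a word $w=i_1\cdots i_\ell$, $\ell\le3$, is
\[
S_3(x)^w_{s,t}=\int_{s<u_1<\dots<u_\ell<t}dx^{i_1}_{u_1}\cdots dx^{i_\ell}_{u_\ell},
\]
and $\pi_\ell$ is the projection onto words of length $\ell$. The Carnot--Carath\'eodory norm is symmetric, subadditive and homogeneous under dilations, and
\begin{equation}\label{cc}
C^{-1}\|g\|\le\max_{\ell=1,2,3}|\pi_\ell(g)|^{1/\ell}\le C\|g\|.
\end{equation}
Put $d(g,h)=\|g^{-1}\otimes h\|$. For group-valued paths put $\mathbf x_{s,t}=\mathbf x_s^{-1}\otimes\mathbf x_t$ and
\[
d_{\pvar}(\mathbf x,\mathbf y)=\sup_D\Big(\sum_{I\in D}d(\mathbf x_I,\mathbf y_I)^p\Big)^{1/p},\qquad
d_{\hol{\alpha}}(\mathbf x,\mathbf y)=\sup_{s<t}\frac{d(\mathbf x_{s,t},\mathbf y_{s,t})}{|t-s|^\alpha}.
\]
The distances to a constant path are $\|\mathbf x\|_{\pvar}$ and $\|\mathbf x\|_{\hol{\alpha}}$. The closures of the lifts of smooth paths in these metrics are denoted by $C_0^{0,\pvar}$ and $C_0^{0,\hol{\alpha}}$. They are complete and separable, and contain the lifts of piecewise linear paths. For these standard facts see \cite[Chapters 7 and 8]{FVbook}.

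We use two facts about centered, jointly Gaussian variables \cite[Chapters 1 and 5]{Janson}. The first is Wick's formula
\[
\E(abce)=\E(ab)\E(ce)+\E(ac)\E(be)+\E(ae)\E(bc).
\]
The second is hypercontractivity: a polynomial $P$ of degree at most $\ell$ in such variables satisfies
\begin{equation}\label{hyper}
|P|_{L^q}\le q^{\ell/2}|P|_{L^2},\qquad q\ge1.
\end{equation}

\section{The $\rho$-variation of the Covariance}

For jointly Gaussian $X,Y$ define
\[
V_\rho(X,Y;[s,t])=\sup_{D,D'}\Big(\sum_{I\in D,\,J\in D'}|\E(X_I\otimes Y_J)|^\rho\Big)^{1/\rho},
\]
where $D,D'$ range over dissections of $[s,t]$. We omit $Y$ when $Y=X$, and omit the interval when it is $[0,1]$. Thus $V_\rho(X)=|R_X|_{\rho\text{-var};[0,1]^2}$, and the hypothesis of Theorem \ref{main} gives
\begin{equation}\label{K}
V_\rho(X),\ V_\rho(Y),\ V_\rho(X,Y)\le K.
\end{equation}
The quantity $V_\rho(X,Y)$ is symmetric, is a seminorm in each argument, and is nonincreasing in $\rho$. Directly from the definition, $\E|X^i_I|^2\le V_\rho(X;I)$ and
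\begin{equation}\label{interp}
V_r(X,Y)\le\Big(\sup_{I,J}|\E(X_I\otimes Y_J)|\Big)^{1-\rho/r}V_\rho(X,Y)^{\rho/r},\qquad r>\rho .
\end{equation}

\subsection{Change of Time}

\begin{lemma}\label{clock}
If $V_\rho(X;[a,b])<1$, there is a continuous nondecreasing map $\tau$ from $[0,1]$ onto $[a,b]$ such that $V_\rho(X\circ\tau;[s,t])\le|t-s|^{1/\rho}$ for all $s<t$.
\end{lemma}

\begin{proof}
We may take $[a,b]=[0,1]$. Since dissections of adjacent intervals can be concatenated, $\omega(s,t)=V_\rho(X;[s,t])^\rho$ is superadditive. Hence $\phi(t)=\omega(0,t)+(1-\omega(0,1))t$ increases strictly from $0$ to $1$, and $\omega(u,v)\le\phi(v)-\phi(u)$. Let $\tau(s)=\inf\{u:\phi(u)\ge s\}$. This map is nondecreasing, and it is onto because $\tau\circ\phi$ is the identity. It is therefore continuous.

If $\tau(s)<u<v<\tau(t)$, then $s\le\phi(u)<\phi(v)<t$, and so $\omega(u,v)\le t-s$. Each finite sum in the definition of $\omega$ is continuous in the dissection points. Letting $u\downarrow\tau(s)$ and $v\uparrow\tau(t)$ gives $\omega(\tau(s),\tau(t))\le t-s$.
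\end{proof}

\subsection{Piecewise-linear Approximations}

It is well known that linear interpolation does not increase the $p$-variation of a path. The same holds for covariances.

\begin{lemma}\label{pl}
If $s,t\in D\cap D'$, then $V_\rho(X^D,Y^{D'};[s,t])\le V_\rho(X,Y;[s,t])$.
\end{lemma}

\begin{proof}
For $u\in(0,1)$, let $\sigma_u$ send the point $a+\lambda(b-a)$ of an interval $[a,b]\in D$ to $a$ if $\lambda\le u$, and to $b$ otherwise. Then $\sigma_u$ is nondecreasing, fixes the points of $D$, and $X^D=\int_0^1X\circ\sigma_u\,du$. Define $\sigma'_v$ from $D'$ in the same way. Both maps take dissections of $[s,t]$ to dissections of $[s,t]$, possibly with repeated points. By Minkowski's inequality,
\[
V_\rho(X^D,Y^{D'};[s,t])\le\int_0^1\!\!\int_0^1V_\rho(X\circ\sigma_u,Y\circ\sigma'_v;[s,t])\,du\,dv\le V_\rho(X,Y;[s,t]).\qedhere
\]
\end{proof}

\section{Lifts of Gaussian Processes}

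Throughout this section $1\le\rho<2$, and $X$ has independent components.

\subsection{Dyadic Sums}

Call $X$ \emph{normalized} if $V_\rho(X)\le1$ and $\E|X_I^k|^2\le2^{-n/\rho}$ for all $k$, all $n$ and all $I\in D_n$. The process $X\circ\tau$ of Lemma \ref{clock} is normalized. Write $I^-$ and $I^+$ for the left and right halves of $I$, and set $\beta=(2-\rho)/(4\rho)>0$.

\begin{lemma}\label{key}
Let $X$ be normalized, let $n\ge1$, and let $k\notin\{i,j\}$, where $i=j$ is allowed. For each $I\in D_{n-1}$ choose an interval $L(I)$, possibly degenerate, with endpoints in $D_n$. Let $(A_I)$ be either of the families $(X^i_{I^-})$ and $(X^i_{I^-}X^j_{L(I)})$. Then
\[
\Big|\sum_{I\in D_{n-1}}A_IX^k_{I^+}\Big|_{L^2}\le3(n+1)2^{-\beta n}.
\]
\end{lemma}

\begin{proof}
For a family $B=(B_I)_{I\in D_{n-1}}$ put $G(B)=(\sum_{I,J}|\E(B_IB_J)|^2)^{1/2}$, and let $Z_I=X^k_{I^+}$. By independence and Cauchy--Schwarz,
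\[
\E\Big|\sum_IA_IZ_I\Big|^2=\sum_{I,J}\E(A_IA_J)\,\E(Z_IZ_J)\le G(A)G(Z).
\]
Each $|\E(Z_IZ_J)|$ is at most $2^{-n/\rho}$, and the sum of their $\rho$-th powers is at most $1$. Hence $G(Z)^2\le2^{-n(2-\rho)/\rho}$, that is, $G(Z)\le2^{-2\beta n}$. It remains to show that $G(A)\le9(n+1)^2$.

For the first family, $G(A)\le V_2(X)\le1$. For the second, let $\kappa_I$ be the maximum of $|\E(X^i_{I^-}X^j_L)|$ over all intervals $L$ with endpoints in $D_n$. Wick's formula and the bound $|\E(X^j_{L(I)}X^j_{L(J)})|\le1$ give
\[
|\E(A_IA_J)|\le|\E(X^i_{I^-}X^i_{J^-})|+2\kappa_I\kappa_J,
\qquad\text{so}\qquad G(A)\le1+2\sum_I\kappa_I^2 .
\]
For $t\in D_n$, the binary expansion of $t$ splits $[0,t]$ into dyadic intervals, at most one from each of $D_0,\dots,D_n$. Since $X_{s,t}=X_{0,t}-X_{0,s}$, it follows that
\[
\kappa_I\le2\sum_{m=0}^n\Big(\sum_{J\in D_m}|\E(X^i_{I^-}X^j_J)|^2\Big)^{1/2}.
\]
For each $m$, the $\ell^2$-norm in $I$ of the $m$-th summand is at most $V_2(X)\le1$. Therefore $(\sum_I\kappa_I^2)^{1/2}\le2(n+1)$, and $G(A)\le1+8(n+1)^2\le9(n+1)^2$.
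\end{proof}

\subsection{Uniform Estimates}

\begin{proposition}\label{uniform}
Suppose that $X$ has paths of bounded variation and $V_\rho(X)<\infty$, and let $\X=S_3(X)$. For $q\ge1$, $s<t$ and $p>2\rho$,
\begin{align}
|d(\X_s,\X_t)|_{L^q}&\le C(\rho)\sqrt q\;V_\rho(X;[s,t])^{1/2},\label{local}\\
\big|\,\|\X\|_{\pvar}\big|_{L^q}&\le C(p,\rho)\sqrt q\;V_\rho(X)^{1/2}.\label{global}
\end{align}
\end{proposition}

\begin{proof}
Both sides of \eqref{local} are homogeneous of degree one in $X$, and iterated integrals are unchanged by reparametrization. By Lemma \ref{clock} it therefore suffices to bound $\|\X_{0,1}\|$ in $L^q$ by $C\sqrt q$ when $X$ is normalized. By \eqref{cc}, this follows once we know that
\begin{equation}\label{word}
|\X^w_{0,1}|_{L^q}\le Cq^{\ell/2}\qquad\text{for each word $w$ of length $\ell\le3$.}
\end{equation}
If all letters of $w$ equal $i$, then $\X^w_{0,1}=(X^i_{0,1})^\ell/\ell!$ and \eqref{word} is clear. Every other word has one of the four forms below, with $k\notin\{i,j\}$ and possibly $i=j$. By Fubini's theorem, $\X^w_{0,1}=\int_0^1F_t\,dX^k_t$ with $F$ as listed.
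\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
w&F_t&F_{u,v}=F_v-F_u\\ \hline
ik&X^i_{0,t}&X^i_{u,v}\\
iik&\frac12(X^i_{0,t})^2&\frac12X^i_{u,v}X^i_{0,u}+\frac12X^i_{u,v}X^i_{0,v}\\
ikj&X^i_{0,t}X^j_{t,1}&X^i_{u,v}X^j_{v,1}-X^j_{u,v}X^i_{0,u}\\
kii&\frac12(X^i_{t,1})^2&-\frac12X^i_{u,v}X^i_{u,1}-\frac12X^i_{u,v}X^i_{v,1}
\end{array}
\end{equation}
The Riemann sums $T_n=\sum_{[u,v]\in D_n}F_uX^k_{u,v}$ converge pathwise to $\X^w_{0,1}$, and
\[
T_n-T_{n-1}=\sum_{I\in D_{n-1}}F_{I^-}X^k_{I^+}.
\]
By the last column of \eqref{table}, this is a combination of at most two of the sums in Lemma \ref{key}, with coefficients of modulus at most one. Thus
\begin{equation}\label{step}
|T_n-T_{n-1}|_{L^2}\le6(n+1)2^{-\beta n}.
\end{equation}
Also $|T_0|_{L^2}\le1$, so $\sup_n|T_n|_{L^2}\le C(\rho)$. Each $T_n$ is a polynomial of degree at most $\ell$ in Gaussian variables. Now \eqref{hyper} and Fatou's lemma give \eqref{word}, and with it \eqref{local}.

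The $p$-variation is also unchanged by reparametrization. To prove \eqref{global} we may therefore assume, by scaling and Lemma \ref{clock}, that $V_\rho(X;[s,t])\le|t-s|^{1/\rho}$ for all $s<t$. Then $\|\X\|_{\pvar}\le\|\X\|_{\hol{1/p}}$, which is at most $C\sqrt q$ in $L^q$ by \eqref{local} and Kolmogorov's criterion (Lemma \ref{kolm}).
\end{proof}

\subsection{Continuity Estimates}

The next lemma is deterministic.

\begin{lemma}\label{poly}
For continuous paths $x,z$ of bounded variation, $p\ge1$ and $0\le\varepsilon\le1$,
\[
d_{\pvar}\big(S_3(x),S_3(x+\varepsilon z)\big)\le C\varepsilon^{1/3}\sum_{a=0}^3\|S_3(x+az)\|_{\pvar}.
\]
\end{lemma}

\begin{proof}
Fix an interval $I$ and let $g(\lambda)=S_3(x)_I^{-1}\otimes S_3(x+\lambda z)_I$. For $\ell=1,2,3$, the function $\pi_\ell(g(\lambda))$ is a polynomial in $\lambda$ of degree at most three that vanishes at $0$. Lagrange interpolation at $0,1,2,3$ gives
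\[
|\pi_\ell(g(\varepsilon))|\le3\varepsilon\sum_{a=1}^3|\pi_\ell(g(a))|.
\]
By \eqref{cc} and subadditivity of the norm,
\[
\|g(\varepsilon)\|\le C\varepsilon^{1/3}\sum_{a=1}^3\|g(a)\|\le C\varepsilon^{1/3}\sum_{a=0}^3\|S_3(x+az)_I\|.
\]
Take the $\ell^p$-norm over the intervals of a dissection, and then the supremum over dissections.
\end{proof}

Given $p>2\rho$, let $r$ be the midpoint of $\rho$ and $\min(2,p/2)$, and put
\[
\gamma=1-\rho/r,\qquad\theta=\gamma/6 .
\]

\begin{proposition}\label{cont}
Let $X,Y$ be jointly Gaussian with paths of bounded variation. Suppose that the pairs $(X^i,Y^i)$ are independent and that \eqref{K} holds. Then for $p>2\rho$ and $q\ge1$,
\begin{equation}\label{dist}
\big|d_{\pvar}(S_3(X),S_3(Y))\big|_{L^q}\le C(p,\rho)\sqrt q\,K^{1/2-\theta}|R_{X-Y}|_\infty^\theta .
\end{equation}
\end{proposition}

\begin{proof}
By scaling take $K=1$. Put $\Delta=Y-X$ and $\delta=\min(1,|R_\Delta|_\infty^{1/2})$; we may assume $\delta>0$. We have $V_\rho(\Delta)\le4$ and $V_\rho(X,\Delta)\le2$. Moreover $|X_I^i|_{L^2}\le1$ and $|\Delta^i_I|_{L^2}\le2\delta$ for all $i$ and $I$. With $\varepsilon=\delta^\gamma$, Cauchy--Schwarz and \eqref{interp} yield
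\[
V_r(\Delta)\le4\varepsilon^2,\qquad V_r(X,\Delta)\le2\varepsilon .
\]
Let $Z=\Delta/\varepsilon$. For $a=0,1,2,3$, the process $X+aZ$ has independent components, and
\[
V_r(X+aZ)\le1+4a+4a^2\le49.
\]
Since $r<2$ and $p>2r$, we may apply \eqref{global} with $r$ in place of $\rho$. It bounds $\|S_3(X+aZ)\|_{\pvar}$ in $L^q$ by $C\sqrt q$. As $Y=X+\varepsilon Z$ and $\varepsilon^{1/3}\le|R_\Delta|_\infty^\theta$, Lemma \ref{poly} finishes the proof.
\end{proof}

\subsection{The Natural Lift}

\begin{theorem}\label{exist}
Suppose that $V_\rho(X)\le K$. There is a continuous $G^3(\R^d)$-valued process $\X$, unique up to indistinguishability, such that for every $p>2\rho$ its paths lie almost surely in $C_0^{0,\pvar}$ and
\[
|d_{\pvar}(S_3(X^D),\X)|_{L^q}\to0\quad\text{as }|D|\to0,\qquad\text{for every }q\ge1.
\]
It has the following properties.
\begin{itemize}
\item[(i)] $\pi_1(\X_t)=X_t-X_0$, and $\pi_\ell(\X_{s,t})$ and $\pi_\ell(\ln\X_{s,t})$ lie in the Wiener chaos of order at most $\ell$.
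\item[(ii)] The bounds \eqref{local} and \eqref{global} hold, and $\E\exp(\eta\|\X\|_{\pvar}^2)<\infty$ for some $\eta=\eta(p,\rho,K)>0$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{pl}, each pair $(X^D,X^{D'})$ satisfies \eqref{K}. By uniform continuity of $X$ in $L^2$, we have $|R_{X^D-X^{D'}}|_\infty\to0$ as $|D|,|D'|\to0$. Proposition \ref{cont} shows that $S_3(X^D)$ is Cauchy in $L^q$ as a random element of the complete space $C_0^{0,\pvar}$. Its limit $\X$ does not depend on $p$ or $q$, since each $\X_t$ is the limit in probability of $S_3(X^D)_t$.

Apply Proposition \ref{uniform} and Lemma \ref{pl} to dissections containing $s$ and $t$, and pass to the limit. This gives \eqref{local} and \eqref{global} for $\X$. The exponential moment follows from \eqref{global} by expanding the exponential. The variables in (i) are $L^2$-limits of the corresponding variables for $X^D$, which are polynomials of degree at most $\ell$ in the values of $X$. Finally, $\pi_1(S_3(X^D)_t)=X^D_{0,t}\to X_{0,t}$.
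\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lifts exist by Theorem \ref{exist}. By Lemma \ref{pl}, the pair $(X^D,Y^D)$ satisfies \eqref{K}. The values of $R_{X^D-Y^D}$ are convex combinations of values of $R_{X-Y}$, so $|R_{X^D-Y^D}|_\infty\le|R_{X-Y}|_\infty$. Apply \eqref{dist} to $(X^D,Y^D)$ and let $|D|\to0$.
\end{proof}

If a two-dimensional control $\omega$ dominates the $\rho$-variation of $R_X$, then $V_\rho(X;[s,t])^\rho\le\omega([s,t]^2)$. Hence \eqref{local} contains the local estimate of \cite{FV}, and the following corollary covers the H\"older dominated case.

\begin{corollary}\label{holder}
Suppose that $V_\rho(X;[s,t])\le K|t-s|^{1/\rho}$ for all $s<t$. Then Theorem \ref{exist} holds with the $1/p$-H\"older norm, metric and path space in place of the $p$-variation ones, and with $K$ in place of $V_\rho(X)$ in \eqref{global}. If $Y$ satisfies the same bound, Theorem \ref{main} holds for $d_{\hol{1/p}}$, with a smaller $\theta=\theta(p,\rho)>0$.
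\end{corollary}

\begin{proof}
We claim that, for every $D$ and all $s<t$,
\[
\|S_3(X^D)_{s,t}\|\quad\text{is at most}\quad C\sqrt{qK}\,|t-s|^{1/(2\rho)}\quad\text{in }L^q .
\]
For $s,t\in D$ this follows from \eqref{local} and Lemma \ref{pl}. If $s,t$ lie in one interval $I\in D$, it holds because $X^D$ is linear there, so that $\|S_3(X^D)_{s,t}\|=\frac{t-s}{|I|}\|S_3(X^D)_I\|$. A general interval splits into at most three intervals of these kinds, which proves the claim. The same bound holds for $\X$ by \eqref{local}.

Let $\alpha$ be the midpoint of $1/p$ and $1/(2\rho)$. By Lemma \ref{kolm}, the $\alpha$-H\"older norms of $S_3(X^D)$ and $\X$ are at most $C\sqrt{qK}$ in $L^q$. This gives the moment and tail bounds.

For any two paths, $d(\mathbf x_{s,t},\mathbf y_{s,t})$ is bounded both by $d_{\pvar}(\mathbf x,\mathbf y)$ and by $(\|\mathbf x\|_{\hol{\alpha}}+\|\mathbf y\|_{\hol{\alpha}})|t-s|^\alpha$. With $\mu=1/(p\alpha)<1$ we obtain
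\[
d_{\hol{1/p}}(\mathbf x,\mathbf y)\le d_{\pvar}(\mathbf x,\mathbf y)^{1-\mu}\big(\|\mathbf x\|_{\hol{\alpha}}+\|\mathbf y\|_{\hol{\alpha}}\big)^{\mu}.
\]
Apply this and H\"older's inequality to the pairs $(S_3(X^D),\X)$ and $(\X,\Y)$. The first gives convergence in $L^q$ for $d_{\hol{1/p}}$, and hence $\X\in C_0^{0,\hol{1/p}}$ almost surely. The second gives the continuity estimate, with exponent $(1-\mu)\theta$.
\end{proof}

\subsection{Consistency}

We finish by identifying $\X$ with the classical lifts when these exist. Nothing above depends on this subsection. We use two deterministic facts \cite{Lyons,FVbook}. First, if a continuous path $x$ has finite $p_0$-variation with $p_0<2$, then the iterated integrals of $x^D$ converge to the iterated Young integrals of $x$ as $|D|\to0$. Second, a continuous $G^2(\R^d)$-valued path of finite $p_0$-variation, $2\le p_0<3$, started at the identity, has a unique continuous $G^3(\R^d)$-valued extension with the same properties, its Lyons lift.

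\begin{proposition}
Let $X$ and $\X$ be as in Theorem \ref{exist}.
\begin{itemize}
\item[(i)] If $X$ almost surely has finite $p_0$-variation with $p_0<2$, then $\X$ is its Young lift.
\item[(ii)] If the projection of $\X$ to $G^2(\R^d)$ almost surely has finite $p_0$-variation with $2\le p_0<3$, then $\X$ equals the Lyons lift $\hat\X$ of this projection.
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) is immediate from the first fact. For (ii), fix $t>0$ and scale $X$ so that $V_\rho(X)<1$. Take $\tau$ from Lemma \ref{clock} for the interval $[0,t]$, and put $U=X\circ\tau$. Since $\X$ and $\hat\X$ agree on the first two levels, the difference of their third levels is additive over adjacent intervals. So for each word $w$ of length three,
\[
\X^w_{0,t}-\hat\X^w_{0,t}=\sum_{I\in D_m}\X^w_{\tau(I)}-\sum_{I\in D_m}\hat\X^w_{\tau(I)} .
\]
Because $p_0<3$, the last sum and $Q_m=\sum_{I\in D_m}|U_I|^3$ tend to zero almost surely as $m\to\infty$. By continuity in $t$, it suffices to show that the first sum tends to zero in probability. If the letters of $w$ are all equal, its modulus is at most $Q_m$.

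Otherwise take $N\ge m$. The process $U^{D_N}$ is normalized, by Lemma \ref{pl} and linearity on the intervals of $D_N$. Write each $S_3(U^{D_N})^w_I$, $I\in D_m$, as in \eqref{table}, with the endpoints of $I$ replacing $0$ and $1$. For $n\ge m$, let $T_n$ be the total of the Riemann sums of these integrals along $D_n$. Then $T_m$ does not depend on $N$, and $|T_m|\le Q_m$. The intervals $L(I)$ in Lemma \ref{key} were arbitrary, so \eqref{step} still holds for $n>m$. Hence
\[
\Big|\sum_{I\in D_m}S_3(U^{D_N})^w_I-T_m\Big|_{L^2}\le6\sum_{n>m}(n+1)2^{-\beta n}.
\]
Up to reparametrization, $U^{D_N}$ is the interpolation of $X$ on $[0,t]$ along $\tau(D_N)$, whose mesh tends to zero. By Theorem \ref{exist}, the sum on the left converges to $\sum_{I\in D_m}\X^w_{\tau(I)}$ as $N\to\infty$. Now let $m\to\infty$.
\end{proof}

\section{Appendix: Kolmogorov's Criterion}

We include the usual chaining argument in order to track the dependence on $q$.

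\begin{lemma}\label{kolm}
Let $\X$ be a continuous $G^3(\R^d)$-valued process and let $0<\alpha<\alpha'\le1$. If $|d(\X_s,\X_t)|_{L^q}\le M\sqrt q\,|t-s|^{\alpha'}$ for all $s<t$ and all $q\ge1$, then
\[
\big|\,\|\X\|_{\hol{\alpha}}\big|_{L^q}\le C(\alpha,\alpha')M\sqrt q\qquad\text{for all }q\ge1.
\]
\end{lemma}

\begin{proof}
Let $M_n=\max_{I\in D_n}\|\X_I\|$, so that $|M_n|_{L^q}\le2^{n/q}M\sqrt q\,2^{-n\alpha'}$. An interval with dyadic endpoints splits into dyadic intervals, at most two from each $D_n$, none longer than the interval itself. By continuity,
\[
\|\X\|_{\hol{\alpha}}\le2\sum_{n\ge0}2^{n\alpha}M_n .
\]
For $q\ge q_0=2/(\alpha'-\alpha)$, the $L^q$-norm of the right side is at most $2M\sqrt q\sum_n2^{-n(\alpha'-\alpha)/2}$. For $q<q_0$ use the bound for $q_0$.
\end{proof}

\end{document}
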